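\documentclass[oneside,reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{{\bf Remark}}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Hall-MHD with a perfectly conducting wall]{Global regularity and exponential current concentration for the axisymmetric Hall-MHD equations with a perfectly conducting wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the viscous, resistive Hall-MHD system in a strictly convex domain of revolution with a perfectly conducting slip wall. The Hall term makes the wall condition nonlinear and destroys the maximum principle behind the axisymmetric theory in $\R^3$. We prove that arbitrarily large axisymmetric data with swirl-free velocity and azimuthal magnetic field still generate global smooth solutions, and that $u$ and $B$ are bounded uniformly in time and in the resistivity $\eta$. The current density on the axis is at most $\exp(C/\eta^2)$. This rate is sharp for every datum with nonzero magnetic flux: as $\eta\to0$, the current density exceeds $\exp(c/\eta^2)$ within a fixed time. When all coefficients equal one, data of amplitude $A$ can produce currents of size $\exp(cA^2)$.
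\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the regularity of an incompressible Hall plasma enclosed by a perfect conductor. In a bounded domain $D\subset\R^3$, the viscous, resistive Hall-MHD equations read
\begin{equation}\label{hmhd}
\begin{cases}
\p_tu+u\cdot\nabla u+\nabla p=j\times B+\nu\Delta u,\\
\p_tB+\nabla\times E=0,\qquad E=\eta j-u\times B+j\times B,\\
\dv u=\dv B=0,\qquad j=\nabla\times B.
\end{cases}
\end{equation}
Here $u$ is the velocity, $B$ and $E$ are the magnetic and electric fields, and $j$ is the current density. The viscosity $\nu$ and the resistivity $\eta$ are positive constants. We prescribe $(u,B)=(u_0,B_0)$ at $t=0$. With $n$ the outer unit normal, the conditions on a perfectly conducting slip wall are
\begin{equation}\label{wall}
B\cdot n=0,\quad E\times n=0,\quad u\cdot n=0,\quad(\nabla\times u)\times n=0\quad\text{on }\p D.
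\end{equation}

In classical MHD the condition $E\times n=0$ reduces to $j\times n=0$. The Hall field $j\times B$ makes it nonlinear at the highest order. Plasma physicists know that this has a strong effect: the magnetic field travels along a conducting electrode much faster than it diffuses. See the review \cite{gkr}.

Without boundaries, global weak solutions were constructed by Acheritogaray, Degond, Frouvelle and Liu \cite{adfl}, and local and small global smooth solutions by Chae, Degond and Liu \cite{cdl}. Remark 1.1 of \cite{adfl} identifies the perfectly conducting wall as the physically relevant boundary condition and leaves it untreated because of its nonlinearity. For this condition, Mulone and Solonnikov \cite{ms} had obtained strong solutions close to a given basic solution, in a model that includes ion slip. Tan \cite{tan} constructed global weak solutions in bounded domains. Recently Monniaux \cite{mon} obtained local mild solutions of the Hall equation without fluid. To our knowledge, global regularity for large data has remained open even in the axisymmetric class where it is known in $\R^3$.

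We solve this problem in strictly convex domains, and we show that the solutions come exponentially close to being singular. Our starting point is the idea used by Chae and Weng \cite{cw} to prove breakdown when $\eta=0$. For azimuthal fields the Hall term is a Burgers nonlinearity (see also \cite{adfl,drg}), its effect can be read off on the axis, and the competing convection can be controlled through the vorticity equation. In our setting the Burgers term has two roles. It drives the magnetic flux to the wall, and it confines the growth produced there to a thin layer.

We now describe the setting in cylindrical coordinates $(r,\theta,z)$. The domain $D$ is smooth, bounded and invariant under rotations about the $z$-axis. It is strictly convex, meaning that each tangent plane meets $\overline D$ in a single point. The axis meets $\p D$ at two \emph{poles}, which we place at $z=0$ and $z=L$. We write $\Sigma$ for the meridian section of $D$, $\gamma$ for its boundary arc in $\{r>0\}$, and $\tau=-n_ze_r+n_re_z$ for the unit tangent to $\gamma$. The data are
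\begin{equation}\label{data}
\begin{gathered}
u_0=u_{0r}(r,z)e_r+u_{0z}(r,z)e_z,\qquad B_0=b_0(r,z)e_\theta,\\
u_0,B_0\in C_c^\infty(D),\qquad\dv u_0=0.
\end{gathered}
\end{equation}
The compact support serves only to make the data compatible with \eqref{wall} for all $\nu$ and $\eta$.

For $u=u_re_r+u_ze_z$ and $B=be_\theta$ we have $\nabla\times u=\omega e_\theta$. Put
\[
\Omega=\frac\omega r,\qquad\Pi=\frac br,\qquad\Delta_5=\p_r^2+\frac3r\p_r+\p_z^2 .
\]
Then $j\times B=-\Pi\nabla(r^2\Pi)$, $j\cdot\tau=r^{-1}\p_n(r^2\Pi)$ and $(u\times B)\cdot\tau=b\,u\cdot n$. Hence \eqref{hmhd} and \eqref{wall} become
\begin{equation}\label{red}
\begin{cases}
\p_t\Omega+u\cdot\nabla\Omega+2\Pi\p_z\Pi=\nu\Delta_5\Omega&\text{in }D,\\
\p_t\Pi+u\cdot\nabla\Pi-2\Pi\p_z\Pi=\eta\Delta_5\Pi&\text{in }D,\\
\Omega=0,\quad\eta\Big(\p_n\Pi+\dfrac{2n_r}r\Pi\Big)=\Pi\,(r\p_\tau\Pi-2n_z\Pi)&\text{on }\p D.
\end{cases}
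\end{equation}
The quantity $2\Pi(r,z)$ is the mean of $j_z$ over the horizontal disc of radius $r$, and $j=2\Pi e_z$ on the axis. We denote the largest current density on the axis, the magnetic flux and the initial energy by
\[
\cJ(t)=\max_{0\le z\le L}|j(t,0,z)|,\quad\Phi(t)=\int_\Sigma b\,dr\,dz,\quad\cE_0=\|u_0\|_{L^2}^2+\|B_0\|_{L^2}^2,
\]
and we write $\Phi_0=\Phi(0)$.

The closest earlier result is the global regularity theorem of Fan, Huang and Nakamura \cite{fhn} for this symmetry class in $\R^3$, extended to rougher data in \cite{ll}. Like \cite{cw}, and like Lei's theorem \cite{lei} for MHD, the whole space theory rests on the bound $\|\Pi(t)\|_{L^q}\le\|\Pi_0\|_{L^q}$. This bound is lost in \eqref{red}. At the lower pole the wall condition has the form $\eta\p_n\Pi=2\Pi^2+O(\Pi)$, and such a boundary source causes finite time blow-up for the heat equation \cite{lp}. Our first theorem shows that there is no blow-up here.

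\begin{theorem}[Global regularity]\label{A}
For all $\nu,\eta>0$ and all data \eqref{data}, the problem \eqref{hmhd}--\eqref{wall} has a unique solution $(u,B)\in C^\infty([0,\infty)\times\overline D)$. If $\nu,\eta\le1$, then for every $t\ge0$
\begin{equation}\label{upper}
\|u(t)\|_{L^\infty}+\|B(t)\|_{L^\infty}\le K,\qquad\cJ(t)\le2\|\Pi(t)\|_{L^\infty}\le e^{K^2/\eta^2}.
\end{equation}
Here $K=C\nu^{-N}$, where $N$ is an absolute constant and $C$ depends only on $D,u_0,B_0$.
\end{theorem}

The second theorem shows that the exponential in \eqref{upper} is attained whenever the flux is nonzero.

\begin{theorem}[Small resistivity]\label{B}
Fix $\nu\in(0,1]$ and data \eqref{data}. There is $C=C(D,u_0,B_0)$ such that for every $T>0$
\begin{equation}\label{lower}
\liminf_{\eta\to0}\;2\eta^2\int_0^T\log^+\cJ(t)\,dt\ \ge\ |\Phi_0|-\frac C{\sqrt{\nu T}} .
\end{equation}
If $\Phi_0\ne0$, there are therefore $T,c>0$ such that, for all small $\eta$,
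\[
e^{c/\eta^2}\le\cJ(t)\le e^{K^2/\eta^2}
\]
on a subset of $[0,T]$ of measure at least $c$.
\end{theorem}

\begin{remark}
Both the wall and the Hall term are needed for this growth. In $\R^3$, or in $D$ without the Hall term, the maximum principle gives $\cJ(t)\le2\|\Pi_0\|_{L^\infty}$ for every $\eta$. By Lemma \ref{inner} below, the large values in Theorem \ref{B} occur exponentially close to a pole.
\end{remark}

If $(u,B)$ solves \eqref{hmhd}--\eqref{wall} with coefficients $(\nu,\eta)$ and $A>0$, then
\begin{equation}\label{scale}
A^{-1}(u,B)(t/A,x)\quad\text{is a solution with coefficients }(\nu/A,\eta/A).
\end{equation}
Large data thus correspond to small viscosity and small resistivity together. The last theorem treats this regime.

\begin{theorem}[Large data]\label{C}
Let $\nu=\eta=1$, and let \eqref{data} hold with $(2\pi\Phi_0)^2>|D|\,\cE_0$. There are $T,c>0$ such that, for all large $A$, the solution with data $(Au_0,AB_0)$ satisfies
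\[
\max_{0\le t\le T/A}\cJ(t)\ge e^{cA^2}.
\]
\end{theorem}

\begin{remark}
Such data exist in every $D$. Take $u_0=0$ and $\Pi_0=\chi/(r^2+\sigma^2)$, where $0\le\chi\in C_c^\infty(D)$ is axisymmetric and positive somewhere on the axis. As $\sigma\to0$, both $\Phi_0$ and $\cE_0$ are comparable to $\log(1/\sigma)$. Hence $\|\nabla B(t)\|_{L^\infty}$ admits no a priori bound that is polynomial in a Sobolev norm of the data.
\end{remark}

\begin{remark}
We do not treat data without symmetry, or the no-slip condition for $u$. The upper bound \eqref{upper} concerns $\Pi$. Off the axis we prove that $j$ is smooth, but we do not track the size of $j$ itself.
\end{remark}

Section \ref{apriori} contains the a priori estimates for \eqref{red}. The three theorems are proved in Section \ref{proofs}.

\section{A priori estimates for the system (\ref{red})}\label{apriori}

By \eqref{scale} we may assume $\nu,\eta\le1$. Unless otherwise indicated, integrals and the norms $\|\cdot\|_q=\|\cdot\|_{L^q}$ are taken over $D\subset\R^3$. The constants $C,c>0$ depend only on $D$ and the data. We write $F\lesssim G$ if $F\le C\nu^{-N}G$ for some absolute $N$.

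As in \cite{lei,cw}, we view $\Delta_5$ as the Laplacian on the smooth domain
\[
\cD=\{y=(\xi,z)\in\R^4\times\R:\ (|\xi|,0,z)\in D\},\qquad r=|\xi|.
\]
Smooth axisymmetric functions on $\overline D$ correspond to smooth $O(4)$-invariant functions on $\overline\cD$. The velocity is recovered from
\begin{equation}\label{bs}
-\Delta_5\varphi=\Omega,\quad\varphi|_{\p\cD}=0,\qquad u_r=-r\p_z\varphi,\quad u_z=2\varphi+r\p_r\varphi .
\end{equation}
The operator $u\cdot\nabla=-(\p_z\varphi)\,\xi\cdot\nabla_\xi+(2\varphi+\xi\cdot\nabla_\xi\varphi)\p_z$ has no singularity on the axis. Likewise $r\p_\tau$ is a smooth tangential field on $\p\cD$, and $n_r/r$ is smooth and nonnegative.

\subsection{Local solutions and integral estimates}

\begin{lemma}\label{local}
The problem \eqref{hmhd}--\eqref{data} has a unique smooth solution on a maximal interval $[0,T_*)$, and it solves \eqref{red}. If $T_*<\infty$, then $\|u\|_\infty+\|\Pi\|_\infty$ is unbounded on $[0,T_*)$.
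\end{lemma}

\begin{proof}
Consider \eqref{red} and \eqref{bs} in $\cD$ with smooth compatible data. Write the wall condition as
\[
\eta\p_n\Pi-\Pi_0\,r\p_\tau\Pi=(\Pi-\Pi_0)\,r\p_\tau\Pi-2\Big(\eta\frac{n_r}r+n_z\Pi\Big)\Pi .
\]
The operator on the left is oblique. Thus the linear problems for $\Omega$ and $\Pi$ have maximal regularity in $W^{2,1}_q$ \cite{dhp}. For $q>7$ this space embeds in $C^{1+\alpha,(1+\alpha)/2}$ for some $\alpha>0$. On bounded sets of functions with the given initial values, all remaining terms therefore have a Lipschitz constant that tends to zero with the length of the time interval. The contraction principle gives a unique local solution. It is $O(4)$-invariant by uniqueness, and smooth by the Schauder estimates \cite[Ch.~IV]{lsu}. Since $D$ is simply connected, it defines a solution of \eqref{hmhd}--\eqref{wall}.

Let $(v,H)$ be the difference of two smooth solutions, not necessarily symmetric. Its energy identity has no boundary terms, by \eqref{wall}. The Hall term contributes only $\int(j_2\times H)\cdot\nabla\times H$, where $j_2$ is the current of the second solution. Young's and Gronwall's inequalities give $(v,H)=0$.

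Suppose now that $T_*<\infty$ and that $u$ and $\Pi$ are bounded. Let $S=e_z\otimes\xi-\xi\otimes e_z$ and $\mathsf A=\eta I+\Pi S$. The matrix $S$ is skew, $\dv_y(S\nabla\Pi)=-4\p_z\Pi$, and $n\cdot S\nabla\Pi=-r\p_\tau\Pi$. Hence
\begin{gather*}
\p_t\Pi+u\cdot\nabla\Pi-6\Pi\p_z\Pi=\dv_y(\mathsf A\nabla\Pi)\quad\text{in }\cD,\\
n\cdot\mathsf A\nabla\Pi=-2\Big(\eta\frac{n_r}r+n_z\Pi\Big)\Pi\quad\text{on }\p\cD.
\end{gather*}
We read this as a linear, uniformly parabolic conormal problem with bounded coefficients. Bounded solutions of such problems are H\"older continuous up to the boundary \cite[Ch.~VI]{lie}. So $\mathsf A$ and the boundary coefficient are H\"older continuous. This in turn gives $\Pi\in C^{1+\alpha,(1+\alpha)/2}$ up to time $T_*$, by \cite{lie87}. The $W^{2,1}_q$ estimate for $\Omega$ and \eqref{bs} then show that $u$ is H\"older continuous. Repeated Schauder estimates extend $(\Omega,\Pi)$ smoothly to $t=T_*$. The local construction continues the solution beyond $T_*$, which is a contradiction.
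\end{proof}

For axisymmetric $\phi$ and $g$, integration by parts gives
\begin{equation}\label{green}
\begin{split}
\int\phi\,\Delta_5g={}&\int g\Big(\Delta-\frac2r\p_r\Big)\phi-4\pi\int_0^L(\phi g)(0,z)\,dz\\
&+\int_{\p D}\Big[\phi\Big(\p_ng+\frac{2n_r}rg\Big)-g\,\p_n\phi\Big]dS .
\end{split}
\end{equation}
On the wall we have $dS=2\pi r\,ds$, $\p_\tau r=-n_z$ and $\p_\tau z=n_r$. We shall also use the div--curl estimates $\|u\|_{H^1}\le C\|\omega\|_2$ and $\|B\|_{H^1}\le C\|j\|_2$.

\begin{lemma}\label{integral}
The norm $\|\Pi(t)\|_1$ is nonincreasing, and for $T<T_*$
\begin{gather}
\|u(T)\|_2^2+\|B(T)\|_2^2+2\int_0^T\big(\nu\|\omega\|_2^2+\eta\|j\|_2^2\big)dt=\cE_0,\label{energy}\\
\Phi_0-\Phi(T)=2\eta\int_0^T\!\!\int_0^L\Pi(t,0,z)\,dz\,dt,\label{flux}\\
\frac T{|D|}\big(2\pi\Phi(T)\big)^2\le\int_0^T\|u\|_2^2\,dt+C\big(1+\sqrt{\eta T}\big).\label{virial}
\end{gather}
\end{lemma}

\begin{proof}
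The Poynting flux vanishes on the wall, so \eqref{energy} is the usual energy identity.

Let $g(s)=\sqrt{s^2+\sigma^2}-\sigma$ and $G(s)=\int_0^s2s'g'(s')\,ds'$. Then
\[
(\p_t+u\cdot\nabla)g(\Pi)-\p_zG(\Pi)\le\eta\Delta_5g(\Pi).
\]
Integrate over $[t_1,t_2]\times D$, use \eqref{green} with $\phi=1$, and let $\sigma\to0$. By the wall condition, the boundary integrand tends to
\[
n_z\Pi|\Pi|+|\Pi|(r\p_\tau\Pi-2n_z\Pi)=\frac1{2r}\p_\tau(b|b|).
\]
Its integral is zero, since $b=0$ at the poles. Therefore
\begin{equation}\label{L1}
\|\Pi(t_2)\|_1+4\pi\eta\int_{t_1}^{t_2}\!\!\int_0^L|\Pi(t,0,z)|\,dz\,dt\le\|\Pi(t_1)\|_1 .
\end{equation}
Since $2\pi\Phi=\int\Pi$, the same computation with $g(s)=s$ gives \eqref{flux}.

Next we test the equation for $\Pi$ with $z$. The quadratic boundary terms add up to $\pi\int_\gamma z\,\p_\tau b^2\,ds=-\pi\int_\gamma n_rb^2\,ds\le0$. Thus
\[
\frac d{dt}\int z\Pi+\|\Pi\|_2^2\le\int u_z\Pi-4\pi\eta\int_0^Lz\Pi(t,0,z)\,dz-\eta\int_{\p D}n_z\Pi\,dS .
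\]
The trace inequality gives
\[
\int_{\p D}|\Pi|\,dS\le\|r^{-1}\|_{L^{4/3}(\p D)}\|B\|_{L^4(\p D)}\le C\|j\|_2 .
\]
Using $2u_z\Pi\le|u|^2+\Pi^2$, \eqref{energy} and \eqref{L1}, we obtain
\[
\int_0^T\|\Pi\|_2^2\,dt\le\int_0^T\|u\|_2^2\,dt+C\big(1+\sqrt{\eta T}\big).
\]
Finally, $(2\pi\Phi(T))^2\le\|\Pi(t)\|_1^2\le|D|\,\|\Pi(t)\|_2^2$ for all $t\le T$. This proves \eqref{virial}.
\end{proof}

\subsection{Pointwise estimates for the magnetic field}

For the rest of this section we fix $T<T_*$, work on $[0,T]$, and set
\[
U=2+\|\Pi_0\|_\infty+\max_{0\le t\le T}\|u(t)\|_\infty .
\]
No constant will depend on $T$ or $\eta$. For an axisymmetric function $Q$ define
\begin{align*}
\cL Q&=u\cdot\nabla Q-2Q\p_zQ-\eta\Delta_5Q,\\
\cB Q&=\eta\Big(\p_nQ+\frac{2n_r}rQ\Big)-Q(r\p_\tau Q-2n_zQ).
\end{align*}
We use the following comparison argument in $\cD$. Suppose that $Q$ is independent of time, that $\Pi<Q$ initially, and that $\Pi$ touches $Q$ for a first time. If the contact point is interior, then $0=\p_t\Pi+\cL\Pi\ge\cL Q$ there. If it lies on the wall, the tangential derivatives agree and $\p_n\Pi\ge\p_nQ$, so $0=\cB\Pi\ge\cB Q$. The inequalities $\cL Q>0$ and $\cB Q>0$ thus exclude both kinds of contact.

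\begin{lemma}\label{outer}
There is $C_1=C_1(D)$ such that $\Pi\le C_1U/z^2$.
\end{lemma}

\begin{proof}
For $Q=C_1U/z^2$ we compute
\[
\cL Q=\frac{2Q}z\Big(2Q-u_z-\frac{3\eta}z\Big),\qquad
\cB Q=\frac{2Q}z\Big[\eta\Big(\frac{zn_r}r-n_z\Big)+Q\,x\cdot n\Big].
\]
If $C_1$ is large, then $Q>\Pi_0$ and $\cL Q>0$. Strict convexity gives $x\cdot n>0$ on $\p D\setminus\{0\}$, so $\cB Q>0$ where $n_z\le0$. Where $n_z\ge0$ we have $x\cdot n\ge c$, and $\cB Q>0$ for large $C_1$. No contact is possible at the origin, where $Q$ is infinite.
\end{proof}

The next lemma is the main step. On the flat wall $z=0$, the function $\eta/(z+kr)$ satisfies the wall condition for every $k>0$, but it is singular at the pole. We remove the singularity by letting $k$ increase very slowly as the pole is approached. A slowly varying barrier for a critical equation, with a length scale exponentially small in the data, is in the spirit of Kiselev, Nazarov and Volberg \cite{knv}.

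Let $d(x)$ be the distance to $\p D$, and let $\varrho(x)$ be the distance to the nearer pole.

\begin{lemma}\label{inner}
There are $\rho_0,C_2>0$, depending only on $D$, such that with $M=C_2U$ and $\e=\eta/M$
\begin{equation}\label{layer}
|\Pi|\le M+\Lambda,\qquad\Lambda=\frac\eta{d+\e\varrho}\,\mathbf 1_{\{\varrho\le\rho_0\}} .
\end{equation}
Moreover,
\begin{equation}\label{sup}
\|B\|_\infty\le CM,\qquad2\|\Pi\|_\infty\le e^{CM^2/\eta^2},\qquad\Pi(t,0,z)\le M+\frac\eta z .
\end{equation}
\end{lemma}

\begin{proof}
The map $(z,\Pi)\mapsto(L-z,-\Pi)$ preserves the equation and the wall condition for $\Pi$, with reflected domain and velocity. So it suffices to bound $\Pi$ from above.

We shall first choose small $\delta,\rho_0>0$ and then a large $C_2$, all depending only on $D$. Since $z\ge c(\rho_0)>0$ on $\overline\cD\cap\{|y|\ge\rho_0\}$, Lemma \ref{outer} gives, for large $C_2$,
\begin{equation}\label{away}
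\Pi\le M\quad\text{for }|y|\ge\rho_0 .
\end{equation}

\emph{Step 1: the barrier.} Define $\ell$ by $\frac14+\delta\log\frac1\ell=\e^{-2}$. As $\e\le1/C_2$, we may assume $\ell\le\rho_0$. For $y\in\overline\cD$ with $|y|\le\rho_0$, let $\rho=|y+\ell e_z|$. Then $\max(|y|,\ell)\le\rho\le2\rho_0<1$. Set
\[
k(\rho)=\Big(\frac14+\delta\log\frac\rho\ell\Big)^{-1/2},\qquad a(\rho)=1+\delta k^2,\qquad f(\rho)=k\rho\exp(\rho^{1/4}),
\]
and
\[
w=a\,d+f,\qquad Q=M+\frac\eta w .
\]
We have $k(\ell)=2$, $k(1)=\e$ and $\rho k'=-\frac\delta2k^3$. For $\delta\le\frac18$, the function $k$ decreases while $k\sqrt\rho$ increases. Hence
\begin{equation}\label{k}
\e\le k\le2,\qquad2\ell\le k\rho\le\e\sqrt\rho .
\end{equation}
Put $\sigma=d/\rho\le1$ and $m=\ell/\rho\le k/2$.

In what follows the constants in $O(\cdot)$ depend only on $D$, and $\vartheta$ denotes any quantity that is $O(\delta+\rho^{1/4})$. Differentiation gives
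\[
\beta:=\frac{\rho f'}f=1-\frac\delta2k^2+\frac14\rho^{1/4},\qquad f'=(1+\vartheta)k,
\]
and each of $\rho f''$, $\rho a'$, $\rho^2a''$ has the form $\vartheta k$. Near the origin $d$ is smooth, $|\nabla d|=1$ and $\nabla d=e_z+O(\rho)$. It follows that $\p_zd=1+O(\rho^2)$ and $d=z+O(\rho^2)$. Consequently both $\p_z\rho=(z+\ell)/\rho>0$ and $\nabla d\cdot\nabla\rho$ equal $\sigma+m+O(\rho)$. Finally,
\[
\nabla w=a\nabla d+q\nabla\rho,\qquad q=f'+a'd=(1+\vartheta)k .
\]

\emph{Step 2: the interior inequality.} We have
\begin{equation}\label{LQ}
\frac{w^3}{\eta^2}\cL Q=w\Delta_5w+2\big(\p_zw-|\nabla w|^2\big)+\frac w\eta\big(2M\p_zw-u\cdot\nabla w\big).
\end{equation}
Here $w=(1+\vartheta)\rho(\sigma+k)$ and
\begin{align*}
\Delta_5w&=a\Delta_5d+2a'\nabla d\cdot\nabla\rho+d\Big(a''+\frac{4a'}\rho\Big)+f''+\frac{4f'}\rho\\
&=(4+\vartheta)\frac k\rho+O(1).
\end{align*}
Using $k\rho\le w$, we also find
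\begin{align*}
\p_zw-|\nabla w|^2&=-a\delta k^2-(2a-1)q(\sigma+m)-q^2+O(\rho^2+k\rho)\\
&=-(1+\vartheta)k(\sigma+m+k)+O(\rho^2+w).
\end{align*}
Since $\sigma+m+k\le\frac32(\sigma+k)$, the first two terms on the right of \eqref{LQ} add up to at least
\[
(1+\vartheta)k(\sigma+k)-C(w+\rho^2)\ge-C(w+\rho^2),
\]
provided $\delta$ and $\rho_0$ are small. Under the same condition, $\p_zw\ge\frac34$ and $|\nabla w|\le4$. For $M\ge8U$ the last term of \eqref{LQ} is therefore at least $w/\e$. By \eqref{k} we have $w/\e\ge\rho$. Hence
\[
\frac{w^3}{\eta^2}\cL Q\ge w\Big(\frac1{2\e}-C\Big)+\rho\Big(\frac12-C\rho\Big)>0
\]
for small $\rho_0$ and large $C_2$.

\emph{Step 3: the inequality on the wall.} Here $d=0$, $w=f$ and $n=-\nabla d$. By \eqref{k},
\[
Q=\frac\eta f\Big(1+\frac f\e\Big)=\frac\eta f\big(1+O(\sqrt\rho)\big).
\]
Since $\tau=e_r+O(\rho)$, we have
\[
\frac{r\p_\tau\rho}\rho=\frac{r^2}{\rho^2}+O(\rho)=1-m^2+O(\rho).
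\]
Therefore
\[
\eta\p_nQ=\frac{\eta^2}{f^2}\big(a+qm+O(\rho)\big),\qquad r\p_\tau Q=-\frac\eta f\big(\beta(1-m^2)+O(\rho)\big).
\]
Dropping the nonnegative term $2\eta n_rQ/r$ and using $n_z\ge-1$, we get
\begin{align*}
\frac{f^2}{\eta^2}\cB Q&\ge a+qm+\beta(1-m^2)-2-C\sqrt\rho\\
&=\frac\delta2k^2+m(q-\beta m)+\frac14\rho^{1/4}-C\sqrt\rho .
\end{align*}
As $q-\beta m\ge(\frac12+\vartheta)k$, the right side is positive for small $\delta$ and $\rho_0$.

\emph{Step 4: conclusion.} We have $Q>M\ge\Pi$ at $t=0$, and also on $|y|=\rho_0$ by \eqref{away}. The comparison argument gives
\[
\Pi\le Q\le M+\frac\eta{d+\e\max(|y|,\ell)}\quad\text{for }|y|\le\rho_0 .
\]
Together with \eqref{away} and the reflected bounds, this proves \eqref{layer} and $\|\Pi\|_\infty\le2M/\ell\le2Me^{M^2/(\delta\eta^2)}$. The other two bounds in \eqref{sup} follow because $r\Lambda\le M$, and because $d=z$ on the axis near the origin.
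\end{proof}

\subsection{Estimates for the velocity}

The bound for $\|\Pi\|_\infty$ is exponential in $U$, so it cannot be used in the vorticity equation. We use instead the thinness of the layer in \eqref{layer}.

We may assume that, for $|y|\le3\rho_0$, the wall is a graph $z=h(r)$ and $s=z-h(r)$ is comparable to $d$. The coordinates $(\xi,s)$ are bi-Lipschitz and have Jacobian one. Near the lower pole,
\begin{equation}\label{thin}
\int\Lambda^2\,ds\le C\int_0^\infty\frac{\eta^2\,ds}{(s+\e r)^2}\le\frac{CM}r .
\end{equation}
The same holds near the upper pole. In particular $\|\Lambda\|_2^2\le CU$. We write $X(t)=\|\omega(t)\|_2$, so that $\int_0^TX^2dt\lesssim1$ by \eqref{energy}.

\begin{lemma}\label{Om}
We have $\|\Omega(t)\|_2\lesssim U^{9/8}$.
\end{lemma}

\begin{proof}
Split $\Pi^2=g_1+g_2$, with $g_2=\min(\Pi^2,4M^2)$. By \eqref{layer} and \eqref{L1},
\[
0\le g_1\le4\Lambda^2,\qquad\|g_2\|_2^2\le(2M)^3\|\Pi\|_1\le CU^3 .
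\]
Let $\Omega_1$ solve $\p_t\Omega_1-\nu\Delta_5\Omega_1=-\p_zg_1$ in $\cD$, with zero initial and boundary values. Since $g_1$ is Lipschitz, $\Omega_1\in W^{2,1}_q$ for all $q<\infty$, which justifies the computations below.

The Dirichlet heat kernel $\Gamma$ of $\cD$ satisfies
\[
|\nabla_{\tilde y}\Gamma(t,y,\tilde y)|\le Ct^{-3}e^{-c|y-\tilde y|^2/t}.
\]
For $t\le1$ see \cite[Ch.~IV, \S16]{lsu}; for $t\ge1$ the left side decays exponentially. Integrating by parts in Duhamel's formula and then integrating in time, we obtain
\[
|\Omega_1(t,y)|\le\frac C\nu\int_\cD\frac{\Lambda^2(\tilde y)}{|y-\tilde y|^4}\,d\tilde y .
\]

Consider the contribution of the lower pole. Where $|y-\tilde y|\ge|y|/2$ we have $|y-\tilde y|\ge c(|y|+|\tilde\xi|)$. By \eqref{thin}, this part of the integral is at most
\[
CM\int_{\R^4}\frac{d\tilde\xi}{|\tilde\xi|\,(|y|+|\tilde\xi|)^4}\le\frac{CM}{|y|}.
\]
In the remaining part $|\tilde y|\ge|y|/2$, so it occurs only if $|y|\le2\rho_0$. It is bounded by
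\[
C\int_{|\xi-\tilde\xi|\le|y|}\frac{d\tilde\xi}{|\xi-\tilde\xi|^{31/8}}\int_0^\infty\frac{\eta^2\,d\tilde s}{|s-\tilde s|^{1/8}(\tilde s+\e|y|)^2}\le\frac{C\eta^2|y|^{1/8}}{(\e|y|)^{9/8}}\le\frac{CM^{9/8}}{|y|}.
\]
The upper pole is treated in the same way. Thus $|\Omega_1|\lesssim U^{9/8}/\varrho$. By Hardy's inequality in three dimensions,
\begin{equation}\label{Om1}
\|\Omega_1\|_2\lesssim U^{9/8},\qquad\|u\,\Omega_1\|_2\lesssim U^{9/8}X .
\end{equation}

The remainder $\Omega_2=\Omega-\Omega_1$ vanishes on the wall and satisfies, in $D$,
\[
\p_t\Omega_2+u\cdot\nabla\Omega_2-\nu\Delta_5\Omega_2=-\dv(g_2e_z+\Omega_1u).
\]
Multiply by $\Omega_2$ and integrate over $D$. The term on the axis has the good sign, so
\[
\frac d{dt}\|\Omega_2\|_2^2+\nu\|\nabla\Omega_2\|_2^2\lesssim U^3+U^{9/4}X^2 .
\]
Extend $\Omega_2$ by zero and apply Poincar\'e's inequality on the horizontal discs of radius $2U^{-1/2}$. Since $\Omega_2=\omega/r-\Omega_1$, this gives
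\begin{align*}
U\|\Omega_2\|_2^2&\le C\|\nabla\Omega_2\|_2^2+CU\|\Omega_2\|_{L^2(r>U^{-1/2})}^2\\
&\le C\|\nabla\Omega_2\|_2^2+CU^2X^2+CU\|\Omega_1\|_2^2 .
\end{align*}
Therefore
\[
\frac d{dt}\|\Omega_2\|_2^2+c\nu U\|\Omega_2\|_2^2\lesssim U^{13/4}+U^{9/4}X^2 .
\]
Integration in time yields $\|\Omega_2\|_2^2\lesssim U^{9/4}$. The lemma follows from this and \eqref{Om1}.
\end{proof}

\begin{lemma}\label{vel}
We have $\|u(t)\|_\infty\lesssim U^{15/16}(\log U)^{1/2}$.
\end{lemma}

\begin{proof}
The vorticity vanishes on the wall and solves
\begin{equation}\label{vort}
\p_t\omega+u\cdot\nabla\omega-\nu\Big(\Delta-\frac1{r^2}\Big)\omega=u_r\Omega-\p_z(b\Pi).
\end{equation}
Let $Z^2=\|\nabla\omega\|_2^2+\|\Omega\|_2^2$. Multiplying \eqref{vort} by $\omega$, we get
\[
\frac12\frac d{dt}X^2+\nu Z^2\le\|u\|_3\|\omega\|_6\|\Omega\|_2+\|b\Pi\|_2Z .
\]
By \eqref{energy} and Sobolev's inequality, $\|u\|_3^2\le CX$, $\|\omega\|_6\le CZ$ and $X^2=\int u\cdot\nabla\times(\omega e_\theta)\le CZ$. By Lemma \ref{inner},
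\[
\|b\Pi\|_2^2\le2M^2\|B\|_2^2+2\|B\|_\infty^2\|\Lambda\|_2^2\le CU^3 .
\]
Lemma \ref{Om} now gives $\frac d{dt}X^2+c\nu X^4\lesssim U^{9/4}X+U^3$. Hence
\begin{equation}\label{X}
X\lesssim U^{3/4}.
\end{equation}

We also need a rough bound in $L^4$. Multiplying \eqref{vort} by $\omega^3$ gives
\[
\frac14\frac d{dt}\|\omega^2\|_2^2+\frac{3\nu}4\|\nabla\omega^2\|_2^2+\nu\|\omega\Omega\|_2^2=\int u_r\omega^3\Omega+\frac32\int b^2\Omega\,\p_z\omega^2 .
\]
By Young's inequality,
\[
\frac d{dt}\|\omega^2\|_2^2+2\nu\|\nabla\omega^2\|_2^2\lesssim U^2\|\omega^2\|_2^2+U^4\|\Omega\|_2^2 .
\]
We insert Nash's inequality $\|\omega^2\|_2^2\le C\|\nabla\omega^2\|_2^{6/5}X^{8/5}$, and then use Young's and Poincar\'e's inequalities. The result is
\[
\frac d{dt}\|\omega\|_4^4+c\nu\|\omega\|_4^4\lesssim U^5X^4+U^4\|\Omega\|_2^2\lesssim U^8 .
\]
So $\|\omega\|_4\lesssim U^2$. For the planar measure on $\Sigma$ we conclude that
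\begin{equation}\label{planar}
\begin{split}
\int_\Sigma\omega^2\,dr\,dz&\le X\|\Omega\|_2\lesssim U^{15/8},\\
\int_\Sigma|\omega|^3\,dr\,dz&\le\|\omega\|_4^2\|\Omega\|_2\lesssim U^6 .
\end{split}
\end{equation}

It remains to compare \eqref{bs} with the planar Biot--Savart law, as is done for $\R^3$ in \cite{gs}. The Dirichlet Green function of $\cD$ is bounded by $C|y-\tilde y|^{-3}$, and its gradient by $C|y-\tilde y|^{-4}$ \cite{gw}. Let $\kappa=|(r,z)-(\tilde r,\tilde z)|$, and write $\xi=re$ and $\tilde\xi=\tilde r\tilde e$ with $e,\tilde e\in\mathbb S^3$. Then $|y-\tilde y|^2=\kappa^2+r\tilde r|e-\tilde e|^2$, and
\[
r+|y-\tilde y|\le C(\kappa+\tilde r),\qquad\int_{\mathbb S^3}\frac{d\tilde e}{|y-\tilde y|^4}\le\frac C{\kappa(\kappa+\tilde r)^3}.
\]
The second bound is immediate if $\tilde r\le2\kappa$. Otherwise $r\ge\tilde r/2$, and the integral is at most $C\int_0^\infty\alpha^2(\kappa^2+\tilde r^2\alpha^2)^{-2}d\alpha=C\kappa^{-1}\tilde r^{-3}$. Hence
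\[
|u(r,z)|\le2|\varphi|+r|\nabla\varphi|\le C\int_\Sigma\frac{\tilde r^3|\Omega|}{\kappa(\kappa+\tilde r)^2}\,d\tilde r\,d\tilde z\le C\int_\Sigma\frac{|\omega|}\kappa\,d\tilde r\,d\tilde z .
\]
Split the last integral at $\kappa=U^{-6}$, in the manner of Brezis and Gallou\"et \cite{bg}. H\"older's inequality gives
\[
|u|\le CU^{-2}\|\omega\|_{L^3(\Sigma,\,drdz)}+C(\log U)^{1/2}\|\omega\|_{L^2(\Sigma,\,drdz)},
\]
and \eqref{planar} completes the proof.
\end{proof}

\section{Global regularity and current concentration}\label{proofs}

\subsection{Global regularity}

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{scale} we may take $\nu,\eta\le1$. For $T<T_*$, Lemma \ref{vel} and the definition of $U$ give
\[
U\lesssim U^{15/16}(\log U)^{1/2}\lesssim U^{31/32}.
\]
Hence $U\le C\nu^{-N}$, with $C$ and $N$ independent of $T$ and $\eta$. By \eqref{sup}, the bounds \eqref{upper} hold on $[0,T_*)$. Lemma \ref{local} then shows that $T_*=\infty$.
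\end{proof}

\subsection{Small resistivity}

The idea is that \eqref{virial} forces the flux to decay on a time scale independent of $\eta$. By \eqref{flux}, it can leave only through the axis. There the bound $\Pi\le M+\eta/z$ allows a loss of about $2\eta^2$ per unit time and per unit of $\log z$. So the range of $\log z$ that carries the loss must have length of order $\eta^{-2}$.

\begin{proof}[Proof of Theorem \ref{B}]
The reflection $(z,\Omega,\Pi)\mapsto(L-z,-\Omega,-\Pi)$ preserves \eqref{red}, so we may assume $\Phi_0\ge0$. Let $\cJ_1=\max(1,\cJ)$. By \eqref{sup},
\[
\Pi(t,0,z)\le M+\min\Big(\cJ_1(t),\frac\eta z\Big),\qquad M\le C\nu^{-N}.
\]
Splitting the integral at $z=L/\cJ_1$, we find
\[
\int_0^L\min\Big(\cJ_1,\frac\eta z\Big)dz\le L+\eta\log^+\cJ .
\]
Thus \eqref{flux} gives, for every $z_1\in(0,L]$,
\begin{equation}\label{loss}
\begin{split}
\Phi_0-\Phi(T)\le{}&2\eta^2\int_0^T\log^+\cJ\,dt+2\eta T(Mz_1+L)\\
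&+2\eta\int_0^T\!\!\int_{z_1}^L\Pi(t,0,z)\,dz\,dt .
\end{split}
\end{equation}
Take $z_1=L$. The last term vanishes, and the one before it tends to zero with $\eta$. By \eqref{energy} we have $\int_0^T\|u\|_2^2\,dt\le C/\nu$. So \eqref{virial} gives $\limsup_{\eta\to0}|\Phi(T)|\le C(\nu T)^{-1/2}$, and \eqref{lower} follows.

If $\Phi_0>0$, choose $T$ so that the right side of \eqref{lower} is at least $\Phi_0/2$. For small $\eta$, the function $\eta^2\log^+\cJ$ then has integral at least $\Phi_0/8$ over $[0,T]$. By \eqref{upper} it is bounded by $K^2$. It therefore exceeds $\Phi_0/(16T)$ on a set of measure at least $\Phi_0/(16K^2)$.
\end{proof}

\subsection{Large data}

\begin{proof}[Proof of Theorem \ref{C}]
By \eqref{scale}, it suffices to consider the fixed data $(u_0,B_0)$ with $\nu=\eta=1/A$, and to find $T$ such that
\begin{equation}\label{goal}
\liminf_{\eta\to0}\;\eta^2\int_0^T\log^+\cJ\,dt>0 .
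\end{equation}
Again we may assume $\Phi_0>0$. By \eqref{energy} and \eqref{virial},
\[
\limsup_{\eta\to0}\big(2\pi\Phi(T)\big)^2\le|D|\,\cE_0+\frac CT .
\]
Fix $T$ so large that the right side is less than $(2\pi\Phi_0)^2$. From now on constants may depend on $T$.

We now know only that $M\le C\eta^{-N}$, so we use \eqref{loss} with $z_1=L/M$. Then $2\eta T(Mz_1+L)\to0$ and $\log(2L/z_1)\le C\log(1/\eta)$ for small $\eta$. With $P=\max(\Pi,0)$, the claim \eqref{goal} will follow from
\begin{equation}\label{rest}
\eta\int_0^T\!\!\int_{z_1}^LP(t,0,z)\,dz\,dt\to0 .
\end{equation}

Let $\phi\ge0$ be smooth and axisymmetric. Multiply the equation for $\Pi$ by $\phi P$ and apply \eqref{green} with $g=P^2/2$. After inserting the wall condition and integrating by parts along $\gamma$, we obtain
\begin{equation}\label{weighted}
\begin{split}
&\frac12\frac d{dt}\int\phi P^2+\frac23\int P^3\p_z\phi+2\pi\eta\int_0^L(\phi P^2)(t,0,z)\,dz\\
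&\quad\le\frac12\int P^2\Big[u\cdot\nabla\phi+\eta\Big(\Delta-\frac2r\p_r\Big)\phi\Big]\\
&\qquad-\int_{\p D}\Big[\frac13(r\p_\tau\phi+2n_z\phi)P^3+\frac\eta2P^2\p_n\phi\Big]dS .
\end{split}
\end{equation}
Here we have discarded the terms $-\eta\int\phi|\nabla P|^2$ and $-\eta\int_{\p D}\phi P^2n_r/r\,dS$ on the right.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. We choose
\[
\phi=z\zeta^6+\lambda z^2,\qquad\zeta=\chi\bigg(\frac z{\sqrt{r^2+z_1^2}}\bigg),
\]
where $\lambda\ge1$ depends only on $D$. Uniformly in $z_1$ we have $|\nabla^i\zeta|\le Cz^{-i}$ for $i=1,2$. The support of $\zeta$ lies in $\{2z\ge\max(r,z_1)\}$.

We first estimate the wall term. There is $z_0=z_0(D)>0$ such that $z\le Cr^2$ and $\zeta=0$ on $\p D\cap\{z<z_0\}$. On this part of the wall,
\[
r\p_\tau\phi+2n_z\phi=2\lambda z\,x\cdot n\ge0,\qquad P^2|\p_n\phi|\le Cb^2 .
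\]
On the rest of the wall, $r\p_\tau\phi+2n_z\phi\ge2\lambda z\,x\cdot n-C\ge1$ once $\lambda$ is large. There the cubic term absorbs the quadratic one, up to a constant. By the trace inequality, the wall term contributes at most $C+C\eta\|j\|_2^2$ to the right side of \eqref{weighted}.

In the interior,
\[
\p_z\phi\ge\zeta^6+z,\qquad|\nabla\phi|\le C(\p_z\phi)^{2/3},\qquad\Big|\Big(\Delta-\frac2r\p_r\Big)\phi\Big|\le C\Big(1+\frac{\zeta^4}z\Big).
\]
By Young's inequality, the volume integral on the right of \eqref{weighted} is at most
\[
\frac23\int P^3\p_z\phi+C\|u\|_3^3+C\eta\|\Pi\|_2^2+C\eta^3\int_{D\cap\operatorname{supp}\zeta}\frac{dx}{z^3}.
\]
The last term is at most $C\eta^3\log(2L/z_1)\le C$. Also $\|\Pi\|_2\le\|\nabla B\|_2\le C\|j\|_2$. By \eqref{energy} with $\nu=\eta$,
\[
\int_0^T\|u\|_3^3\,dt\le C\int_0^TX^{3/2}\,dt\le C\eta^{-3/4}.
\]
Since $\phi(0,z)\ge z$ for $z\ge z_1$, integrating \eqref{weighted} in time gives
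\[
\eta\int_0^T\!\!\int_{z_1}^LzP^2(t,0,z)\,dz\,dt\le C\eta^{-3/4}.
\]
By the Cauchy--Schwarz inequality, the left side of \eqref{rest} is at most
\[
C\eta^{-3/8}\Big(\eta T\log\frac L{z_1}\Big)^{1/2}\le C\eta^{1/8}\Big(\log\frac1\eta\Big)^{1/2}.
\]
This proves \eqref{rest}, and with it the theorem.
\end{proof}

\end{document}
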